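# Aging of the Metropolis dynamics on the Potts glass with many colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy of the Metropolis dynamics of a mean-field Potts glass on every exponential time scale and at every temperature below the dynamical one, in the limit of many colours. The interaction may be pairwise, or any finite mixture of $p$-body terms. After a cooling of negligible duration, the system relaxes logarithmically and ages until an explicit equilibration time. Its statics are those of the Random Energy Model, but its traps are measured from an extensive threshold, which at zero temperature is the algorithmic threshold of the continuous REM. The barriers are identified by a submodularity argument that applies to paths of arbitrary length.

## 1. Introduction

The subject of this paper is the activated regime of mean-field spin glasses, in which time is exponential in the volume and extensive barriers are crossed. We ask which energy a realistic dynamics has reached at such a time when the landscape is correlated, and how long it remembers its position.

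The standard prediction comes from Bouchaud's trap model [Bou92]. To leave a trap, the system returns to a common threshold energy. At time $t$ it therefore sits at depth $\beta^{-1}\log t$ beyond the threshold, and stays there for a time comparable to $t$. For correlated landscapes, the natural candidate for the threshold is the energy at which typical states become locally stable [CK93]. Whether this is the right level is debated [RBC19].

Rigorous results were first obtained for the random hopping time dynamics, which is a time change of simple random walk. They cover the Random Energy Model (REM) [BBG03, BČ08] and the $p$-spin model [BBČ08]. That dynamics ignores the energy of the target state, so it sees no barriers. The Metropolis dynamics of the REM was treated by Černý and Wassmer [ČW17], and Gayrard [Gay19] proved the arcsine law for it. In the REM a trap is a single configuration, and one step leads back to zero energy density. For correlated mean-field Hamiltonians, the results we know on exponential scales concern slow mixing, see e.g. [BJ18, KW26].

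Here we solve the activated regime, on the exponential scale, for a family of correlated models that includes pair interactions. The Potts glass with many colours is a classical route to the REM [GKS85]. Unlike the $p$-spin model with $p\to\infty$, it keeps its correlations and its dynamical transition in the limit [CPR12]. We take independent couplings for all tuples of colours, so the model is also a nonhierarchical GREM in the sense of [BK06].

There are $N$ sites and $Q=Q_N$ colours. Put $V=[N]\times[Q]$ and
$$n=2N\log Q .$$
For a subset $W$ of $V$ or of $[N]$, write $|W|=\#W/N$. A configuration $x\in\mathbb H_N=[Q]^N$ is identified with the set $\{(i,x_i)\}\subset V$, so the overlap of $x$ and $y$ is $|x\cap y|$.

Fix a polynomial $\xi(q)=\sum_{p\ge2}\gamma_pq^p$ with $\gamma_p\ge0$ and $\xi(1)=1$. An *edge* is a tuple $e\in V^p$ with $\gamma_p>0$, and its weight is $w_e=\gamma_pN^{-p}$. Let $J_e$ be independent centred Gaussians of variance $w_e/n$, and set
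$$H(x)=\sum_{e\subset x}J_e,\qquad\text{so that}\qquad \mathbb E[H(x)H(y)]=\xi(|x\cap y|)/n .$$
With $\tau_x=e^{n\beta H(x)}$, the Metropolis dynamics $X$ has rates
$$r_{xy}=Q^{-1}\,(1\wedge\tau_y/\tau_x)\,\mathbf 1_{\{x\sim y\}},$$
where $x\sim y$ means that $x$ and $y$ differ at one site.

As $N,Q\to\infty$, the free energy is that of the REM, and the equilibrium energy is $\beta\wedge1$. This follows from a first moment bound and Lemma 5.3. The dynamical inverse temperature is $\beta_d=\xi'(1)^{-1/2}<1$.

The sample is prepared by cooling. Given $\varepsilon>0$ and $m\in\mathbb N$, start from the uniform distribution. For $j=1,\dots,m-1$, run the dynamics at inverse temperature $\beta_j=j\beta/m$ for the time
$$\exp\{\varepsilon\beta_j(1+\beta_j)\,n\}.\tag{1.1}$$
Call the result $X_0$, and keep the inverse temperature equal to $\beta$ from then on. Since $\varepsilon$ may be arbitrarily small, the cooling is instantaneous on the exponential scale.

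The answer involves four functions:
$$A(b)=\int_0^1\big(b\xi'\wedge\sqrt{\xi'}\big)\,dq,\qquad s(b)=\frac12\int_0^1(1-b^2\xi')_+\,dq,$$
$$D(a)=\int_0^1\big(a\xi'-\sqrt{\xi'}\big)_+\,dq,\qquad \kappa(a)=\frac12\int_0^1(a^2\xi'-1)_+\,dq .$$

**Theorem 1.1.** *Let $\beta>\beta_d$ and $c>0$. Let $\varepsilon\beta(1+\beta)\le c\wedge s(\beta)$ and $m\ge m_0(\xi,\beta,\varepsilon)$. Put $c_{\rm eq}=\beta D(\beta\wedge1)$, define $a$ by $\beta D(a)=c\wedge c_{\rm eq}$, and let $b$ be the largest number in $[a,\beta]$ with $s(b)\ge\kappa(a)$. Then, for every sequence $Q_N\to\infty$ and $t=e^{cn}$, the following limits hold in probability as $N\to\infty$, jointly over the environment and the dynamics.*

*(i) The energy satisfies*
$$H(X_t)\to A(b)+\frac{c\wedge c_{\rm eq}}{\beta}.$$

*(ii) If $c<c_{\rm eq}$ and $t'=e^{c'n}$, then*
$$|X_t\cap X_{t+t'}|\to\begin{cases}1,&c'<c,\\0,&c'>c.\end{cases}$$

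We add some remarks.

1. We have $b=\beta$ for all $c$ if $\beta\le1$, and for small $c$ otherwise. Part (i) is then the law of the trap model,
$$H(X_t)\approx A(\beta)+\frac{\log t}{\beta n}.$$
The case $b<\beta$ arises when the entropy of the accessible traps is exhausted. In all cases the limit increases strictly until $c=c_{\rm eq}$, where it reaches the equilibrium value. For pair interactions, $\xi(q)=q^2$, we have $\beta_d=2^{-1/2}$ and
$$A(b)=\frac{2\sqrt2}3-\frac1{12b^3}\quad(b\ge\beta_d),\qquad c_{\rm eq}=\beta\big(\beta\wedge1-A(\beta\wedge1)\big).$$

2. The threshold $A(\beta)$ is neither the REM value $0$ nor the energy at which typical states become locally stable. In a typical configuration of energy $E$, each spin feels the field $E\xi'(1)$, while its best competitor feels $\sqrt{\xi'(1)}$. Stability thus sets in at $E=\beta_d$, whereas $A(\beta)>\beta_d$ for every $\beta>\beta_d$.

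3. The value $A(\infty)=\int_0^1\sqrt{\xi'}$ is the algorithmic threshold of the continuous REM [AM20]. For $\xi(q)=q^p$ it equals $2\sqrt p/(p+1)$, the best ratio achieved by online algorithms for the largest subtensor problem [GL18, BGG25]. Those algorithms fix the coordinates one after another. Letting $c\to0$ and $\beta\to\infty$ shows that the Metropolis dynamics, which treats all sites alike, reaches exactly the same value.

4. No relation between $Q_N$ and $N$ is assumed. The theorem therefore also holds when $N\to\infty$ first and $Q\to\infty$ afterwards. The proof applies to any single-site dynamics that is reversible for $\tau$ and has rates $e^{o(n)}$, such as the heat-bath dynamics.

5. The theorem has two limitations besides $Q\to\infty$. First, aging is obtained on the logarithmic scale only. For $t'$ comparable to $t$ and $s(\beta)>\kappa(a)$ we expect the arcsine law with exponent $a/\beta$, but we do not prove it. Second, we do not know whether the cooling can be replaced by a direct quench.

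We now describe the proof. Its first half follows the idea of [ČW17] of accelerating the chain inside the traps. We order the sites in thin layers and truncate the field that each spin receives from the earlier layers. The resulting fast chain relaxes in time $e^{o(n)}$, because the outer layers can be refreshed completely after each change of an inner one. Its equilibrium is close to the law produced by sampling layer after layer, as is done for the continuous REM in [Ho23].

The main difficulty is to show that the dynamics can do no better. A trajectory is exponentially long, so no union bound over trajectories is available. It might also use one trap as scaffolding to reach a deeper one.

We attach to each subset of $V$ a nearly submodular *predimension*, equal to its entropy minus the information carried by its couplings. This notion comes from [SS88, Hru93]. It measures the *hidden information* of a set, that is, how unusual its best extension is. We then show that every path to a deep trap crosses a *gate*, a configuration with much hidden information and no energy in excess of the threshold. The uncrossing step is in the spirit of [BS91], and the use of gates to bound hitting times goes back to [Jer92]. The weight of the gates matches the bound from the fast chain exactly.

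Section 2 fixes the notation, and Section 3 treats the fast chain. The gates are constructed in Section 4 and weighed in Section 5. Section 6 determines the law of $X_t$, and Section 7 the two-time overlap. Section 8 deals with the cooling and completes the proof. An estimate on single-site partition functions is proved in the appendix.

## 2. Definitions and notation

Put $\ell=2\log Q$, so that $n=N\ell$ and $\#\mathbb H_N=e^{n/2}$. Both $C^N$ and $NQ$ are $e^{o(n)}$. Constants $C$ depend only on $\xi$ and on fixed parameters such as $\beta$ and $h$.

A small parameter $\delta>0$ enters all constructions. Our statements about the environment are (2.1)–(2.3) and Lemmas 3.2, 4.1 and 5.3. For each fixed $\delta$ they hold with probability tending to one (w.h.p.). Hence they also hold for a sequence $\delta=\delta_N$ that tends to zero slowly enough. We fix such a sequence and work on the event where they all hold.

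Errors $o(1)$ are uniform in configurations, layerings and test functions. We use without comment that a statement valid for every fixed tolerance is also valid for some tolerance $o(1)$.

**Layerings.** A *layering* is an ordered partition $\mathbf I=(I_1,\dots,I_K)$ of $[N]$ with $K\le3/\delta$ and $|I_k|\le\delta$. There are $e^{o(n)}$ layerings. Let $q_k=|I_1\cup\dots\cup I_k|$, and let $x^k$ be the restriction of $x$ to the first $k$ layers.

For $i\in I_k$, let $E_i(x)$ be the set of edges having one coordinate equal to $(i,x_i)$ and all other coordinates in $x^{k-1}$. These sets are disjoint. Define
$$\varphi_i(x)=N\sum_{e\in E_i(x)}J_e,\qquad u_i=\sqrt{\xi'(q_{k-1})}.$$
The field $\varphi_i(x)$ has variance $u_i^2/\ell$, so $u_i$ is its typical maximum over the $Q$ colours. With $\langle\cdot\rangle$ denoting the average over $i\in[N]$, the *depth* of $x$ is
$$\operatorname{dep}(x)=\langle(\varphi(x)-u)_+\rangle .$$

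A family of $e^{Cn}$ centred Gaussians with variances at most $v/n$ is w.h.p. bounded by $2\sqrt{Cv}$. Consequently, for all configurations and layerings,
$$|H(x)-H(y)|\le C\sqrt{1-|x\cap y|},\tag{2.1}$$
$$|H(x)-\langle\varphi(x)\rangle|\le C\sqrt\delta,\tag{2.2}$$
$$\langle|\varphi(x)-\varphi(y)|\rangle\le CN^{-1/2}\qquad\text{if }x\sim y.\tag{2.3}$$
For (2.3), write the left-hand side as a maximum over $2^N$ choices of signs. By (2.1), $r_{xy}\ge e^{-o(n)}$ whenever $x\sim y$.

**Profiles.** For $0<a\le b$ define
$$\theta(q)=a\vee\big(b\wedge\xi'(q)^{-1/2}\big),\qquad\sigma(q)=\frac12\int_0^q(1-\theta^2\xi'),\qquad E=\int_0^1\theta\xi' .$$
The function $\theta$ is nonincreasing with $\theta(0)=b$. The function $\theta^2\xi'$ is nondecreasing, so $\sigma$ is concave. Moreover
$$E=A(b)+D(a),\qquad\sigma(1)=s(b)-\kappa(a),$$
and $\sigma-\sigma(1)=\kappa(a)$ on the interval where $\theta^2\xi'=1$.

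The functions $D$ and $\kappa$ vanish on $[0,\beta_d]$ and increase strictly afterwards, while $s$ is positive and strictly decreasing. We also have
$$s(b)-\kappa(b)=\tfrac12(1-b^2),\qquad s'(b)=-bA'(b),\qquad\kappa'(a)=aD'(a),\qquad0\le A'\le1.\tag{2.4}$$

**Parameters.** It is convenient to index time scales by a number $h>0$. Given $\beta,h>0$, let $a$ be the largest number in $(0,\beta\wedge1]$ with $\kappa(a)\le h$. Let $b$ be the largest number in $[a,\beta]$ with $s(b)\ge\kappa(a)$. Then $\sigma\ge0$, and
$$\big(\kappa(a)=h\ \text{ or }\ a=b\big)\qquad\text{and}\qquad\big(b=\beta\ \text{ or }\ \sigma(1)=0\big).\tag{2.5}$$
The exponential weights of the traps and of the gates will be
$$G=\beta E+\sigma(1),\qquad\Gamma=\Gamma(\beta,h)=\beta A(b)+s(b)-h .$$
The corresponding time exponent is
$$c(\beta,h)=G-\Gamma=\beta D(a)+h-\kappa(a).$$

By (2.4), $\partial_hc$ equals $\beta/a$ for $h<\kappa(\beta\wedge1)$ and equals $1$ for larger $h$. Thus each $c>0$ corresponds to exactly one $h$, and for this $h$ the numbers $a,b$ are those of Theorem 1.1. The condition $c<c_{\rm eq}$ becomes $h<\kappa(\beta\wedge1)$. In this range $E$ increases strictly with $h$, at rate $1/a$ or $1/a-1/b$.

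Finally, $\beta A+s$ is nondecreasing on $[0,\beta]$, and $b$ is nonincreasing in $h$. Hence
$$\Gamma(\beta,h')\le\Gamma(\beta,h)-(h'-h)\qquad\text{for }h'\ge h.\tag{2.6}$$

## 3. Mixing properties of the fast chain

Fix a layering. The fast chain is obtained by multiplying the rates out of $x$ by $e^{n\beta\operatorname{dep}(x)}$. It has the same Dirichlet form as $X$,
$$\mathcal E(f)=\frac12\sum_{x,y}\tau_xr_{xy}\,(f(x)-f(y))^2 .$$
We show that its spectral gap is at least $e^{-o(n)}$.

**Proposition 3.1.** *For every layering there is a probability measure $\pi$ such that, for all $f$,*
$$\sum_x\tau_xe^{-n\beta\operatorname{dep}(x)}\,(f(x)-\pi(f))^2\le e^{o(n)}\,\mathcal E(f).$$

For $i\in I_k$, let $Z_i=Z_i(x^{k-1})$ be the sum of $e^{\ell\beta(\varphi_i\wedge u_i)}$ over the $Q$ colours of site $i$. Let $\psi(u)=\frac12(1+\beta^2u^2)$ if $\beta u\le1$, and $\psi(u)=\beta u$ otherwise. The following lemma is proved in the appendix.

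**Lemma 3.2.** *For fixed $\delta$ there is a sequence $\zeta_N\to0$ such that w.h.p., for all configurations and layerings,*
$$\big\langle|\ell^{-1}\log Z-\psi(u)|\big\rangle\le\zeta_N .$$

*Proof of Proposition 3.1.* Define
$$\pi(x)=\prod_iZ_i^{-1}e^{\ell\beta(\varphi_i(x)\wedge u_i)} .$$
Under $\pi$ the layers are drawn one after another, and the sites of a layer are independent given the earlier layers. By (2.2) and Lemma 3.2,
$$\pi(x)=\tau_x\exp\{-n\beta\operatorname{dep}(x)-n\langle\psi(u)\rangle+o(n)\}.\tag{3.1}$$
Let $\pi_k$ be the law of $x^k$, let $f_k=\pi(f\mid x^k)$, and put
$$\mathcal D_k=\sum_{z\sim z'}\pi_k(z)\,(f_k(z)-f_k(z'))^2 .$$
The Efron–Stein inequality, applied within each layer, gives
$$\operatorname{Var}_\pi(f)=\sum_{k=1}^K\pi\big((f_k-f_{k-1})^2\big)\le\sum_{k=1}^K\mathcal D_k .$$

We next compare $\mathcal D_{k-1}$ with $\mathcal D_k$. Let $z\sim z'$ be configurations of the first $k-1$ layers. Let $Y$ and $Y'$ be independent samples of layer $k$ given $z$ and $z'$ respectively. Then
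$$f_{k-1}(z)-f_{k-1}(z')=\mathbf E\big[f_k(z,Y)-f_k(z',Y')\big].$$
Pass from $(z,Y)$ to $(z,Y')$ one site at a time, and then to $(z',Y')$. This takes at most $N+1$ steps. Each step starts from a point $(z,\tilde Y)$, where $\tilde Y$ agrees with $Y'$ on a fixed set of sites and with $Y$ elsewhere.

By (2.3) and Lemma 3.2, the law of $\tilde Y$ is at most $e^{n\zeta_N'}$ times the law of $Y$, where $\zeta_N'=2\zeta_N+CN^{-1/2}$. The Cauchy–Schwarz inequality and summation over the neighbours $z'$ of $z$ yield
$$\mathcal D_{k-1}\le NQ\,(N+1)^2e^{n\zeta_N'}\,\mathcal D_k .$$
This is iterated at most $3/\delta$ times, and $\delta$ tends to zero as slowly as we wish. Therefore $\operatorname{Var}_\pi(f)\le e^{o(n)}\mathcal D_K$. Insert (3.1) on both sides, and use $\operatorname{dep}\ge0$ and $r_{xy}\ge e^{-o(n)}$ on the right. ∎

## 4. Hidden information and gates

In this section we construct a region of $\mathbb H_N$ that can be left only through configurations of a special kind. The temperature plays no role here.

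A *$k$-test* on $W\subset V$ is a real function $g$ on edges of the following form. One chooses at most $k$ disjoint subsets of $W$, called classes. The value $g_e$ depends only on the sequence of classes of the coordinates of $e$, and it is zero if some coordinate lies in no class. Put
$$\operatorname{val}(g)=\sum_e\big(g_eJ_e-\tfrac12g_e^2w_e\big).$$
Let $\mathcal I_k(W)\ge0$ be the maximal value of a $k$-test on $W$. It is nondecreasing in $k$ and in $W$.

Combining two tests increases the number of classes. To make this harmless we average over many values of $k$. Let $k_1=\lceil3/\delta\rceil$, $k_{j+1}=(k_j+2)^2$ and $L=\lceil\delta^{-12}\rceil$. The *predimension*, the *dimension* and the *hidden information* of $W$ are
$$\rho(W)=\big(\tfrac12+\delta\big)|W|-\frac1L\sum_{j=1}^L\mathcal I_{k_j}(W),$$
$$\dim(W)=\min_{T\supset W}\rho(T),\qquad\operatorname{hid}(W)=\rho(W)-\dim(W).$$
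For $W\subset W'$ we have
$$\dim(W)\le\dim(W'),\qquad\rho(W')\le\rho(W)+|W'\setminus W|.\tag{4.1}$$

**Lemma 4.1.** *The following hold w.h.p.*

*(a) $\rho(W)\ge\frac\delta2|W|-\delta$ for all $W$, and $\sum_{W\subset V}e^{-n\dim(W)}\le e^{\delta n}$.*

*(b) If $|W\cup W'|\le\delta^{-4}$, then*
$$\rho(W\cup W')+\rho(W\cap W')\le\rho(W)+\rho(W')+\delta^7 .$$

*(c) If $T\subset x\in\mathbb H_N$ and $g$ is a $k_1$-test on $x$, then*
$$\operatorname{val}(g\mathbf 1_{\{e\not\subset T\}})-\tfrac12|x\setminus T|\le\rho(T)-\rho(x)+2\delta .$$

*Proof.* Let $k=k_{L+1}$ and $\lambda=(1+\delta/2)/(1+\delta)<1$. For given classes, $2n\max_g\operatorname{val}(g)$ is a $\chi^2$ variable whose number of degrees of freedom is bounded in terms of $\delta$. Hence, for large $N$,
$$\mathbb E\sum_We^{\lambda n[\mathcal I_k(W)-(1+\delta)|W|/2]}\le C_\delta\sum_W\big((k+1)Q^{-1-\delta/2}\big)^{\#W}\le C_\delta e^N .$$
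We apply Markov's inequality and raise the sum to the power $1/\lambda$. This gives, w.h.p.,
$$\sum_We^{n[\mathcal I_k(W)-(1+\delta)|W|/2]}\le e^{\delta n}.\tag{4.2}$$
In particular $\sum_We^{-n(\rho(W)-\delta|W|/2)}\le e^{\delta n}$. Since $W$ has at most $e^{n\delta|W|/2}$ subsets, (a) follows.

For (b), take optimal $k_j$-tests on $W$ and $W'$. Their classes, together with $W$ and $W'$, generate a partition of $W\cup W'$ into at most $k_{j+1}$ classes. Use the first test on the edges inside $W$ and the second on the remaining edges inside $W'$. This is a test on $W\cup W'$, and the unused part of the second test is a test on $W\cap W'$. Thus
$$\mathcal I_{k_j}(W)+\mathcal I_{k_j}(W')\le\mathcal I_{k_{j+1}}(W\cup W')+\mathcal I_{k_{j+1}}(W\cap W').$$
Now average over $j$. By (4.2), $\mathcal I_k(\cdot)\le|\cdot|+1$. The shift of the index therefore costs at most $2(\delta^{-4}+1)/L\le\delta^7$.

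Part (c) follows in the same way from
$$\mathcal I_{k_j}(T)+\operatorname{val}(g\mathbf 1_{\{e\not\subset T\}})\le\mathcal I_{k_{j+1}}(x).\qquad∎$$

The next lemma controls the effect of an intersection on hidden information.

**Lemma 4.2.** *If $|S|,|W|\le C\delta^{-2}$, then*
$$\operatorname{hid}(S\cap W)\le\operatorname{hid}(S)+\Big[\rho(W)-\min_{W\subset W'\subset W\cup S}\rho(W')\Big]+2\delta^7 .$$
*The bracket is at most $\operatorname{hid}(W)$.*

*Proof.* Let $T\supset S\cap W$ attain $\dim(S\cap W)$. By Lemma 4.1(a), $|T|\le C\delta^{-3}$, so Lemma 4.1(b) applies to all the sets below. Put $T'=T\cap S$, and note that $T'\cap W=S\cap W$. Then
$$\operatorname{hid}(S)\ge\rho(S)-\rho(S\cup T)\ge\rho(T')-\rho(T)-\delta^7,$$
$$\rho(T')\ge\rho(S\cap W)+\rho(T'\cup W)-\rho(W)-\delta^7 .$$
Combining the two lines proves the lemma. ∎

A *ceiling* is a function $\mathfrak h$ on the subsets of $V$ that is nonincreasing under inclusion and takes values in a fixed interval $[h_-,h_+]\subset(0,\infty)$. Until Section 7 only constant ceilings are needed.

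An *$\mathfrak h$-ladder* is a chain $\emptyset=S_0\subset S_1\subset\dots\subset S_M$ such that, for $k\ge1$,
$$|S_k\setminus S_{k-1}|\le\delta,\qquad\operatorname{hid}(S_k)+\delta^2|S_k|\le\mathfrak h(S_k).\tag{4.3}$$
The rungs $S_k$ may contain several colours at a site. Let $\mathcal G(\mathfrak h)$ be the set of configurations contained in the top rung of some $\mathfrak h$-ladder. A *gate* is an element of $\mathcal G(\mathfrak h)$ that has a neighbour outside $\mathcal G(\mathfrak h)$.

**Proposition 4.3.** *Every $x\in\mathcal G(\mathfrak h)$ is contained in the top rung $U$ of an $\mathfrak h$-ladder for which*
$$\rho(S_k\cap x)\le\rho(x)+\mathfrak h(S_k)-\operatorname{hid}(U)+o(1),\qquad k\ge1,\tag{4.4}$$
*and $\operatorname{hid}(x)\ge\operatorname{hid}(U)-o(1)$. If $x$ is a gate, then $\operatorname{hid}(U)\ge h_--o(1)$.*

*Proof.* Among the ladders whose top rung contains $x$, choose one with the smallest top rung $U$. By (4.3), $|U|\le h_+\delta^{-2}$. After deleting superfluous rungs we may assume that $M\le C\delta^{-3}$.

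Let $W$ minimize
$$\rho(W)+\delta^4\,\#\{k:S_k\not\subset W\}$$
over $x\subset W\subset U$. We claim that $(S_k\cap W)_k$ is again a ladder. Its steps are no larger than before, so only the second condition in (4.3) has to be checked, and only for the rungs with $S_k\not\subset W$.

The penalty term is nonincreasing in $W$. Therefore the bracket in Lemma 4.2 vanishes, and
$$\operatorname{hid}(S_k\cap W)\le\operatorname{hid}(S_k)+2\delta^7 .$$
On the other hand, comparing $W$ with $W\cup S_k$ and using (4.1) gives $|S_k\setminus W|\ge\delta^4$. The term $\delta^2|S_k|$ in (4.3) thus drops by at least $\delta^6>2\delta^7$, and the ceiling does not decrease. This proves the claim.

By the choice of $U$, we must have $W=U$. Consequently
$$\rho(U)\le\rho(W')+C\delta\qquad\text{whenever }x\subset W'\subset U.\tag{4.5}$$
Taking $W'=x$ and using $\dim(x)\le\dim(U)$ gives the bound on $\operatorname{hid}(x)$. Taking $W'=S_k\cup x$ and using Lemma 4.1(b) gives
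$$\rho(S_k\cap x)\le\rho(x)+\rho(S_k)-\rho(U)+o(1).$$
Since $\dim(S_k)\le\dim(U)$, we have $\rho(S_k)-\rho(U)\le\operatorname{hid}(S_k)-\operatorname{hid}(U)$, and (4.4) follows.

Finally, (4.5) and Lemma 4.1(a) imply $|U|\le C/\delta$, so $\delta^2|U|=o(1)$. If $y\sim x$ lies outside $\mathcal G(\mathfrak h)$, then $U\cup y$ is not an admissible further rung. Hence $\operatorname{hid}(U\cup y)\ge h_--o(1)$, and (4.1) gives the same bound for $\operatorname{hid}(U)$. ∎

## 5. Weight of the traps and of the gates

We now translate Proposition 4.3 into bounds on the energy.

Fix a profile $\theta$ and a layering, and put $\theta_i=\theta(q_{k-1})$ for $i\in I_k$. For a configuration $x$, let $g$ be the $k_1$-test that equals $\theta_i$ on $E_i(x)$ for each $i$ and vanishes elsewhere. Define
$$\Lambda(x)=\operatorname{val}(g)-\tfrac12=\big\langle\theta\varphi(x)-\tfrac12\theta^2u^2-\tfrac12\big\rangle .$$
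Let $\Lambda_k(x)$ be the contribution of the layers $k+1,\dots,K$ to the last average. By Lemma 4.1(c),
$$\Lambda_k(x)\le\rho(x^k)-\rho(x)+o(1),\qquad\Lambda(x)\le-\rho(x)+o(1)\le o(1).\tag{5.1}$$

**Lemma 5.1.** *Let $0<a\le b$ and $w\ge0$. If $\rho(x^k)\le\rho(x)+w+o(1)$ for all $k\ge1$, then*
$$H(x)\le E+\frac{\Lambda(x)+\sigma(1)}b+(w-\kappa(a))\Big(\frac1{\theta(1)}-\frac1b\Big)+o(1).$$

*Proof.* Summation by parts gives
$$\langle\varphi\rangle=\frac12\Big\langle\theta u^2+\frac1\theta\Big\rangle+\frac\Lambda b+\sum_{k=1}^{K-1}\Lambda_k\Big(\frac1{\theta(q_k)}-\frac1{\theta(q_{k-1})}\Big).$$
The coefficients in the last sum are nonnegative, and $\Lambda_k\le w+o(1)$ by (5.1). Integration by parts gives the parallel identity
$$E=\frac12\int_0^1\Big(\theta\xi'+\frac1\theta\Big)-\frac{\sigma(1)}b+\int_0^1(\sigma-\sigma(1))\,d\Big(\frac1\theta\Big).$$
Here $\sigma-\sigma(1)=\kappa(a)$ on the support of $d(1/\theta)$. Subtract the two identities and use (2.2). ∎

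From now on $a,b,\theta,G,\Gamma$ are those associated with $(\beta,h)$. Let $\mathcal A(h_-,h_+)$ be the set of gates of all ceilings with values in $[h_-,h_+]$.

**Proposition 5.2.** *(i) Every $x\in\mathcal G(h+o(1))$ has a layering for which*
$$\tau_x\le e^{n(G+\Lambda(x))+o(n)} .$$

*(ii) The total weight of the gates satisfies*
$$\frac1n\log\tau\big(\mathcal A(h_-,h_+)\big)\le\Gamma+\frac\beta b(h-h_-)+C(h_+-h_-)+o(1).$$

*Proof.* After deleting superfluous ones, the sets $S_k\cap x$ of Proposition 4.3 are the initial segments $x^k$ of a layering. We use this layering.

For (i), apply Lemma 5.1 with $w=h$. By (2.5) the term containing $w$ vanishes. By (2.5) and (5.1), either $b=\beta$ or $\Lambda+\sigma(1)\le o(1)$. In both cases
$$\beta H(x)\le\beta E+\Lambda(x)+\sigma(1)+o(1).$$

For (ii), apply Lemma 5.1 with $w=h_+-h_-$ to the profile with parameters $(b\wedge\beta_d,\,b)$. For this profile, $E=A(b)$, $\sigma(1)=s(b)$ and $\kappa(b\wedge\beta_d)=0$. By (5.1) and Proposition 4.3, a gate satisfies
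$$\Lambda(x)\le-\dim(x)-h_-+o(1).$$
Since $\dim(x)\ge-\delta$ and $\beta\ge b$, we obtain
$$\beta H(x)\le\beta A(b)+\frac\beta b\,(s(b)-h_-)-\dim(x)+Cw+o(1).$$
By (2.5), $\frac\beta b(s(b)-h)\le s(b)-h$. It remains to sum over $x$ with Lemma 4.1(a). ∎

It remains to describe the configurations that carry the weight $e^{n\Lambda}$. For a given layering, call $x$ *$\eta$-regular* if
$$\langle|\varphi(x)-\theta u^2|\rangle\le\eta\qquad\text{and}\qquad\Big|\sum_{e\not\subset T}g_e(J_e-g_ew_e)\Big|\le\eta\quad\text{for all }T\subset x .$$
We say *regular* when $\eta=o(1)$.

For $T\subset x$ put $v(T)=\sum_{e\subset T}g_e^2w_e$ and $t_k=|T\cap x^k|\le q_k$. Since $\theta$ is nonincreasing and $\theta^2\xi'$ is nondecreasing,
$$v(T)=\sum_k\theta(q_{k-1})^2\xi'(t_{k-1})(t_k-t_{k-1})\le\int_0^{|T|}\theta^2\xi'=|T|-2\sigma(|T|).\tag{5.2}$$
For $T=x$ equality holds up to $o(1)$. A regular configuration therefore satisfies
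$$H(x)=E+o(1),\qquad\operatorname{dep}(x)=D(a)+o(1),\qquad\Lambda(x)=-\sigma(1)+o(1).\tag{5.3}$$
By (5.1), (5.2) and Lemma 4.1(c), it also satisfies
$$\rho(x)\le\sigma(1)+o(1),\qquad\rho(T)-\rho(x)\ge\sigma(|T|)-\sigma(1)-o(1)\quad\text{for all }T\subset x.\tag{5.4}$$

**Lemma 5.3.** *The following hold w.h.p.*

*(i) For every $\eta>0$, the sum of $e^{n\Lambda(x)}$ over all layerings and all $x$ that are not $\eta$-regular is at most $e^{-\eta^2n/C}$.*

*(ii) Every layering has at least $e^{n\sigma(1)-o(n)}$ regular configurations.*

*Proof.* The variable $e^{n\Lambda(x)+n/2}$ is the density of the law under which $J_e$ has mean $g_ew_e$. Under that law, failure of $\eta$-regularity means that one of $2^{N+1}$ centred Gaussians of variance at most $C/n$ exceeds $\eta$ in absolute value. Part (i) follows by a union bound and Markov's inequality.

For (ii) we use Kahane's inequality [Kah85]. If $\mathsf X$ and $\mathsf Y$ are centred Gaussian vectors with $\mathbb E[\mathsf X_x\mathsf X_y]\le\mathbb E[\mathsf Y_x\mathsf Y_y]$ for all $x,y$, then
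$$\mathbb E\log\sum_xe^{\mathsf X_x-\frac12\operatorname{Var}\mathsf X_x}\ \ge\ \mathbb E\log\sum_xe^{\mathsf Y_x-\frac12\operatorname{Var}\mathsf Y_x}.$$
Take $\mathsf X_x=n\langle\theta\varphi(x)\rangle$. Its covariance is $nv(x\cap y)$, which is at most $n|x\cap y|$ by (5.2) and $\sigma\ge0$. The latter is the covariance of $\mathsf Y_x=\sum_i\mathsf Y_{i,x_i}$, where the summands are independent with variance $\ell$.

For this choice the right-hand side is at least
$$N\big(\mathbb E\max_{j\le Q}\mathsf Y_{1,j}-\ell/2\big)=n/2-o(n).$$
Thus $\mathbb E\log\sum_xe^{n\Lambda(x)}\ge-o(n)$. By Gaussian concentration, a deviation of size $\eta n$ has probability at most $e^{-\eta^2n/C}$. Hence $\sum_xe^{n\Lambda(x)}\ge e^{-o(n)}$ for all layerings simultaneously. Now apply (i) and (5.3). ∎

## 6. Relaxation at fixed temperature

We can now determine the law of the dynamics at time $e^{cn}$. Let $\mu$ be a probability measure on $\mathbb H_N$, possibly depending on the environment.

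Call $\mu$ *$(\beta,h)$-admissible* if, outside a set of $\mu$-measure $o(1)$, every $x$ lies in $\mathcal G(h+o(1))$ and has a layering for which
$$\mu(x)\le\tau_x\,e^{-n(\beta\operatorname{dep}(x)+\Gamma)+o(n)}.\tag{6.1}$$
By (2.6), such a measure is also $(\beta,h')$-admissible for every $h'\ge h$.

Call $\mu$ *$(\beta,h)$-typical* if, outside a set of $\mu$-measure $o(1)$, every $x$ lies in $\mathcal G(h+o(1))$, is regular for some layering, and satisfies
$$\mu(x)\le e^{-n\sigma(1)+o(n)}=\tau_xe^{-nG+o(n)}.\tag{6.2}$$

**Proposition 6.1.** *If the law of $X_0$ is $(\beta,h)$-admissible and $t=e^{nc(\beta,h)+o(n)}$, then the law of $X_t$ is $(\beta,h)$-typical.*

*Proof.* Discard the exceptional set, and write the remaining measure as $\mu=\sum_{\mathbf I}\mu_{\mathbf I}$, where $\mu_{\mathbf I}$ satisfies (6.1) for the layering $\mathbf I$. Put
$$\|f\|^2=\sum_x\tau_xf(x)^2,\qquad\mathcal E_t(f)=\mathcal E(f)+t^{-1}\|f\|^2 .$$
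The proof rests on the inequality
$$\mu(f)^2\le e^{-n\Gamma+o(n)}\,\mathcal E_t(f)\qquad\text{for all }f.\tag{6.3}$$

It suffices to prove (6.3) for each $\mu_{\mathbf I}$. Let $\nu$ be the uniform distribution on the regular configurations of $\mathbf I$. By Lemma 5.3(ii), $\nu$ satisfies (6.2). Therefore
$$\nu(f)^2\le e^{-nG+o(n)}\|f\|^2\le e^{-n\Gamma+o(n)}\mathcal E_t(f).$$
Since $G-\beta D(a)\ge\Gamma$, it follows from (5.3) that $\nu$ also satisfies (6.1). Proposition 3.1 then bounds both $\mu_{\mathbf I}((f-\pi(f))^2)$ and $\nu((f-\pi(f))^2)$ by $e^{-n\Gamma+o(n)}\mathcal E(f)$. Now (6.3) follows from
$$|\mu_{\mathbf I}(f)|\le|\mu_{\mathbf I}(f-\pi(f))|+|\nu(f-\pi(f))|+|\nu(f)| .$$

We first use (6.3) to confine the process. Fix $\eta>0$, let $\mathcal A=\mathcal A(h+\eta,h+\eta)$, and let $T$ be the hitting time of $\mathcal A$. The function $f(x)=\mathbf E_x[e^{-T/t}]$ minimizes $\mathcal E_t$ among the functions equal to $1$ on $\mathcal A$. The total jump rate is at most $N$, so Proposition 5.2(ii) gives
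$$\mathcal E_t(f)\le\mathcal E_t(\mathbf 1_{\mathcal A})\le(N+1)\,\tau(\mathcal A)\le e^{n(\Gamma-\eta)+o(n)} .$$
By (6.3), $\mathbf P_\mu[T\le t]\le e\,\mu(f)\to0$. The process cannot leave $\mathcal G(h+\eta)$ without visiting $\mathcal A$. Since $\eta$ is arbitrary, $X_t\in\mathcal G(h+o(1))$ with probability $1-o(1)$.

We next use (6.3) to bound the density. Let $P_t$ be the semigroup and $\mu_t=\mu P_t$. The spectral theorem gives $\mathcal E_t(P_tf)\le t^{-1}\|f\|^2$. Applying (6.3) to $P_tf$ with $f=\mu_t/\tau$, we obtain
$$\sum_x\frac{\mu_t(x)^2}{\tau_x}\le e^{-nG+o(n)} .$$
By Markov's inequality, $\mu_t(x)\le\tau_xe^{-nG+o(n)}$ outside a set of measure $o(1)$. The law of $X_t$ exceeds $\mu_t$ by a measure of mass $o(1)$, so it has the same property.

Together with the confinement and Proposition 5.2(i), this shows that most $x$ have a layering for which $\mathbf P[X_t=x]\le e^{n\Lambda(x)+o(n)}$. By Lemma 5.3(i), $X_t$ is regular with probability $1-o(1)$, and (6.2) follows from (5.3). ∎

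A typical law has no hidden information. Indeed, by (6.2) and Lemma 4.1(a), it gives exponentially small mass to the set $\{\dim\le\sigma(1)-\eta\}$. Together with (5.4), this shows that
$$\operatorname{hid}(X_t)=o(1)\qquad\text{with probability }1-o(1).\tag{6.4}$$

## 7. The two-time overlap

**Proposition 7.1.** *Let $h<\kappa(\beta\wedge1)$ and $c=c(\beta,h)$, and let the law of $X_0$ be $(\beta,h)$-admissible. Put $t=e^{cn}$ and $t'=e^{c'n}$. Then $|X_t\cap X_{t+t'}|$ tends in probability to $1$ if $c'<c$, and to $0$ if $c'>c$.*

*Proof.* Write $x=X_t$ and $y=X_{t+t'}$. All claims below hold with probability $1-o(1)$. By Lemma 4.1(b) and (6.4),
$$\rho(x\cap y)\le\rho(y)+\operatorname{hid}(x)+o(1)=\rho(y)+o(1).\tag{7.1}$$

*The case $c'<c$.* Both $x$ and $y$ have $(\beta,h)$-typical laws. For small $\eta>0$, define the ceiling
$$\mathfrak h(S)=\begin{cases}h+\eta,&S\subset x,\\h-\eta,&\text{otherwise.}\end{cases}$$
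Take an $(h+o(1))$-ladder for $x$ and intersect its rungs with $x$. By Lemma 4.2 and (6.4), the result is an $\mathfrak h$-ladder. Thus $x\in\mathcal G(\mathfrak h)$.

The gates of $\mathfrak h$ belong to $\mathcal A=\mathcal A(h-\eta,h+\eta)$, which does not depend on $x$. By (6.2), the stationarity of $\tau$ and Proposition 5.2(ii), the probability of visiting $\mathcal A$ during $[t,t+t']$ is at most
$$o(1)+e^{-nG+o(n)}(1+Nt')\,\tau(\mathcal A)\le o(1)+e^{n(c'\vee0-c+C\eta)+o(n)} .$$
This tends to zero if $\eta$ is small. Hence $y\in\mathcal G(\mathfrak h)$.

Let $q_*\in(0,1)$ solve $a^2\xi'(q_*)=1$. Then $\sigma(q_*)-\sigma(1)=h$, and $\sigma$ decreases strictly on $[q_*,1]$. The ladder given by Proposition 4.3 for $y$ has a rung $S$ with $|S\cap y|=q_*+o(1)$. By (5.4) and (4.4),
$$h-o(1)\le\rho(S\cap y)-\rho(y)\le\mathfrak h(S)+o(1).$$
This forces $S\subset x$, so $|x\cap y|\ge q_*-o(1)$. On the other hand, (7.1) and (5.4) give $\sigma(|x\cap y|)\le\sigma(1)+o(1)$. The two bounds together imply $|x\cap y|\to1$.

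*The case $c'>c$.* Let $h'>h$ satisfy $c(\beta,h')=c'$, and let $\hat\sigma$ be the entropy profile of $(\beta,h')$. The law of $y$ is $(\beta,h')$-typical. The function $\hat\sigma$ is concave and nonnegative, and it is positive on $(0,1)$.

Suppose first that $\hat\sigma(1)=0$. Then (7.1) and (5.4) give $\hat\sigma(|x\cap y|)=o(1)$, so the overlap is close to $0$ or to $1$. The second option is excluded by (2.1), because $H(x)$ and $H(y)$ have different limits.

Suppose now that $\hat\sigma(1)>0$. Fix a set $B$ of sites with $|B|\le h'-h$. Remove the exceptional set from the law of $x$, and condition on the restriction $z$ of $x$ to $B$. There are at most $e^{n(h'-h)/2}$ values of $z$, so we may ignore those of probability less than $e^{-n(h'-h)}$.

For the other values, the conditional law of $x$ is $(\beta,h')$-admissible, by (6.2), (5.3) and (2.6). By the Markov property and Proposition 6.1, the conditional law of $y$ is $(\beta,h')$-typical, uniformly in $z$.

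Let $y$ and $y'$ be independent samples from this law. By Lemma 4.1(b) and (5.4),
$$\rho(y\cup y')\le2\hat\sigma(1)-\hat\sigma(|y\cap y'|)+o(1).$$
By Lemma 4.1(a), at most $e^{n(2\hat\sigma(1)-\eta)+o(n)}$ pairs satisfy $\rho(y\cup y')\le2\hat\sigma(1)-\eta$. By (6.2) they have total probability $o(1)$. Hence $\hat\sigma(|y\cap y'|)\to0$, and so $|y\cap y'|\to0$. Finally,
$$\big(\mathbf E|y\cap z|\big)^2\le\frac1N\sum_{v\in z}\mathbf P[v\in y]^2\le\mathbf E|y\cap y'|\to0 .$$
Covering $[N]$ by a bounded number of sets $B$ completes the proof. ∎

## 8. Cooling and conclusion

It remains to check that the cooling produces an admissible law.

**Proposition 8.1.** *Under the assumptions of Theorem 1.1, let $h$ solve $c(\beta,h)=c$. Then the law of $X_0$ is $(\beta,h)$-admissible.*

*Proof.* Put $\Delta=\beta/m$ and $c_j=\varepsilon\beta_j(1+\beta_j)$. Let $h_0=0$, and define $h_j$ by $c(\beta_j,h_j)=c_j$ for $1\le j\le m$. Since $h_j\le c_j\le s(\beta)$, the parameter $b$ of $(\beta_j,h_j)$ equals $\beta_j$.

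We claim that, for large $m$,
$$h_j-h_{j-1}\ge\Delta^2/2.\tag{8.1}$$
The formula for $\partial_hc$ in Section 2 shows that $c(\beta',h)=h$ for $\beta'\le\beta_d$, and that $c(\beta',h)/\beta'$ is nonincreasing in $\beta'$. Take $m$ so large that $\beta_1\le\beta_d$. We use the first fact if $\beta_j\le\beta_d$ and the second otherwise. In both cases
$$c_j-c(\beta_j,h_{j-1})\ge\varepsilon\beta_d\Delta .$$
Since $\partial_hc\le\beta/\beta_d$, it follows that $h_j-h_{j-1}\ge\varepsilon\beta_d^2\Delta/\beta$. This proves (8.1).

We show by induction that the law $\mu_j$ after $j$ cooling steps has the following property, for $0\le j<m$. Outside a set of measure $o(1)$, every $x$ lies in $\mathcal G(h_j+o(1))$ and has a layering for which
$$H(x)-\operatorname{dep}(x)=A(\beta_j)+o(1),\qquad\mu_j(x)\le e^{-n(s(\beta_j)-h_j)+o(n)}.\tag{8.2}$$

For $j=0$, fix any layering. A uniform $x$ satisfies $\langle|\varphi(x)|\rangle=o(1)$ with high probability. Since $A(0)=0$ and $s(0)=1/2$, this gives (8.2). Moreover, $x^k$ is uniform among $e^{nq_k/2}$ sets. By Lemma 4.1(a), with high probability $\dim(x^k)\ge q_k/2-2\delta$ for all $k$, and then $\operatorname{hid}(x^k)\le3\delta$. Thus $(x^k)_k$ is a $4\delta$-ladder.

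Assume the property for $j-1$. By (2.4) and (8.1),
$$\Gamma(\beta_j,h_j)=\beta_jA(\beta_j)+s(\beta_j)-h_j\le\beta_jA(\beta_{j-1})+s(\beta_{j-1})-h_{j-1}.$$
Therefore (8.2) implies that $\mu_{j-1}$ is $(\beta_j,h_j)$-admissible. If $j<m$, then Proposition 6.1 and (1.1) show that $\mu_j$ is $(\beta_j,h_j)$-typical. This gives (8.2) for $j$, by (5.3) and (6.2).

Taking $j=m$ shows that the law $\mu_{m-1}$ of $X_0$ is $(\beta,h_m)$-admissible. Since $c\ge c_m$, we have $h\ge h_m$, and the claim follows. ∎

By Propositions 8.1 and 6.1, the law of $X_t$ is $(\beta,h)$-typical. Hence $H(X_t)\to A(b)+D(a)$ by (5.3), which is Theorem 1.1(i). Part (ii) follows from Propositions 8.1 and 7.1.

## Appendix A. Single-site partition functions

*Proof of Lemma 3.2.* Let $\varphi(1),\dots,\varphi(Q)$ be independent centred Gaussians of variance $u^2/\ell$, and let $Z=\sum_je^{\ell\beta(\varphi(j)\wedge u)}$. We claim that, for every fixed $r>0$ and uniformly in $0\le u\le\sqrt{\xi'(1)}$,
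$$\mathbb E\,e^{r|\log Z-\ell\psi(u)|}\le e^{o(\ell)}.\tag{A.1}$$
For a fixed configuration and layering the $Z_i$ are independent. By (A.1), the average in Lemma 3.2 then exceeds $\eta$ with probability at most $e^{-r\eta n+o(n)}$. Taking $r=1/\eta$ and a union bound proves the lemma.

The case $u=0$ of (A.1) is trivial. For $u>0$ put $y=\beta u\wedge1$, so that $\psi(u)=\frac12(1-y^2)+\beta uy$.

For the upper tail, note that $\psi(u)\ge\beta u$. Hence $Ze^{-\ell\psi(u)}$ is a sum of independent variables with values in $[0,1]$. Its mean is at most $1$, because
$$\beta(\varphi\wedge u)\le\frac yu\,\varphi+\beta u-y .$$
It therefore has a bounded exponential moment, and all its moments are bounded.

For the lower tail, fix $\eta\in(0,1)$. The number of $j$ with $\varphi(j)\ge(1-\eta)yu$ is binomial, with mean
$$M\ge C^{-1}\ell^{-1/2}e^{\ell(1-(1-\eta)^2y^2)/2}\ge C^{-1}\ell^{-1/2}e^{\eta\ell/2}.$$
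With probability at least $1-e^{-M/8}$ this number is at least $M/2$. In that case $\log Z\ge\ell(\psi(u)-C\eta)$ for large $\ell$.

On the exceptional event we use $Z\ge e^{-\ell\beta|\varphi(1)|}$, whose negative moments are $e^{O(\ell)}$. By the Cauchy–Schwarz inequality, this event contributes $o(1)$ to (A.1). Letting $\eta\to0$ completes the proof. ∎
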